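\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PN}{\mathrm P_N}
\newcommand{\SG}{\mathfrak P}
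\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{A short proof of mixing for infinite-energy solutions of the
white-forced Navier--Stokes equation in an infinite pipe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao recently proved polynomial mixing for the white-forced Navier--Stokes
equation in the pipe $\R\times(-1,1)$ with no-slip walls, for zero-flux data
of infinite energy. We give a short, self-contained proof of this theorem.
Under the same hypotheses it yields an exponential rate. There are two main
ingredients. A linear splitting of the solution reduces finite-dimensional
stabilization to an estimate on one time interval. A symmetric
divergence-free multiplier removes the pressure from weighted energy
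estimates, so that an infinite-energy solution can be compared directly with
a finite-energy one.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $D:=\R\times(-1,1)$, with coordinates $(x,y)$. This paper concerns the
large-time statistics of the Navier--Stokes (NS) flow
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla\mathfrak p-\nu\Delta u=h+\eta,
\qquad\dive u=0,\\
u|_{\partial D}=0,\qquad u|_{t=0}=u_0,
\end{cases}
\end{equation}
when $u_0$ need not decay as $|x|\to\infty$. Let $H$ be the space of
divergence-free fields in $L^2(D)$ with zero normal trace, with norm
$\|\cdot\|$, and let $V:=H\cap H^1_0$. We take $\nu>0$, $h\in H$, and
\[
\eta=\partial_tW,\qquad W(t)=\sum_{j\ge1}b_je_j\beta_j(t),
\]
where the $\beta_j$ are independent standard Brownian motions with respect to
a filtration $\mathcal F_t$ satisfying the usual conditions. We fix once and
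for all a smooth weight $\fw:\R\to[1,\infty)$ tending to infinity at
$\pm\infty$, and an orthonormal basis $\{e_j\}$ of $H$ with $e_j\in V$ and
$\fw e_j\in L^2$. Throughout, we assume that for some $\RR>0$,
\begin{equation}\label{H1}
\sum_{j\ge1}b_j^2\big(\|\fw e_j\|^2+\|e_j\|_{H^1}^2\big)\le\RR^2 .
\end{equation}
The mixing results also require that, for a suitable integer $N$,
\begin{equation}\label{H2}
b_j\neq0,\qquad j=1,\dots,N.
\end{equation}

\subsection{The main results}
\subsubsection{Global well-posedness in the uniformly local spaces}
Let $H_\loc$ consist of the divergence-free fields that are square integrable
on bounded parts of $D$, have zero normal trace, and have zero flux:
$\int_{-1}^1u_1\dd y=0$ for a.e.\ $x$. With $D_\fz:=(\fz,\fz+1)\times(-1,1)$,
put
\[
\|u\|_b:=\sup_{\fz\in\R}\|u\|_{L^2(D_\fz)},\qquad
d_\loc(u,v):=\sum_{k\ge1}2^{-k}\big(1\wedge\|u-v\|_{L^2(|x|<k)}\big).
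\]
The phase space is $X:=\{u\in H_\loc:\|u\|_b<\infty\}$ with the metric
$d_\loc$.

\begin{definition}
An \emph{infinite-energy solution} of \eqref{NS} is a progressively measurable
process $u$ that almost surely lies in $C([0,\infty);X)$, vanishes on
$\partial D$ for a.e.\ $t$, and satisfies
\[
\sup_{t\le T}\|u(t)\|_b^2+\sup_{\fz\in\R}\int_0^T
\|\nabla u\|^2_{L^2(D_\fz)}\dd t<\infty\qquad\text{for all }T>0,
\]
\[
\langle u(t)-u_0-W(t),\varphi\rangle=\int_0^t\big(\langle u\otimes u-\nu\nabla u,
\nabla\varphi\rangle+\langle h,\varphi\rangle\big)\dd s
\qquad\text{for all }t\ge0,\ \varphi\in C_0^\infty(D)\cap H.
\]
\end{definition}

\begin{theorem}\label{T1}
Every $u_0\in X$ gives rise to a unique infinite-energy solution, and these
solutions form a Markov family in $X$.
\end{theorem}

This is contained in \cite[Theorem 1.2]{Zha26}, which builds on \cite{AZ14}.
Our mixing estimate holds for any solution and does not use
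Theorem~\ref{T1}. For completeness, we prove that theorem in
Appendix~\ref{AB}. The further assertions of \cite[Theorem 1.2]{Zha26}, on
$L^\infty$ smoothing and on a decomposition of the solution, are neither
needed nor reproved here.

\subsubsection{Mixing for the finite-energy solutions}
\begin{theorem}\label{T2}
For every $\RR>0$ there is $N=N(\RR,\nu,h)$ such that, under \eqref{H1} and
\eqref{H2}, equation \eqref{NS} has exactly one invariant probability measure
$\mu$ on $H$. It satisfies $\int\|u\|^2\mu(\mathrm du)<\infty$ and
$\mu(H\cap L^\infty)=1$. There are $C,\gamma>0$ such that
\begin{equation}\label{mixH}
|\E f(u(t))-\langle f,\mu\rangle|\le Ce^{-\gamma t}(1+\|u_0\|)\|f\|_{\lip(H)}
\end{equation}
for all $t\ge0$, $u_0\in H$ and bounded Lipschitz $f:H\to\R$. For any initial
law on $H$, the law of $u(t)$ tends to $\mu$ in the dual-Lipschitz metric.
\end{theorem}

\subsubsection{Mixing for the infinite-energy solutions}
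\begin{theorem}\label{T3}
Under the hypotheses of Theorem~\ref{T2}, with the same $N$ and $\mu$, the
following statements hold.
\begin{enumerate}
\item There are $C,\gamma'>0$ such that
\begin{equation}\label{mixX}
|\E f(u(t))-\langle f,\mu\rangle|\le
Ce^{-\gamma' t}(1+\|u_0\|_b)\|f\|_{\lip(X)}
\end{equation}
for all $t\ge0$, $u_0\in X$ and bounded Lipschitz $f:X\to\R$.
\item The measure $\mu$ is the only invariant probability measure on $X$.
\item For any initial law on $X$, the law of $u(t)$ tends to $\mu$ in the
dual-Lipschitz metric of $X$.
\end{enumerate}
\end{theorem}

The constants $C,\gamma,\gamma'$ may depend on the equation, including
$\{b_j\}$, but not on $u_0$. Theorems \ref{T2} and \ref{T3} imply Theorems 1.4
and 1.5 of \cite{Zha26}, where the rate is $(1+t)^{-q}$ for every $q\geq1$.

\subsection{Literature review and the strategy of the proof}
\subsubsection{Literature review}
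For the ergodic theory of the 2D NS equation on bounded domains and tori, see
\cite{FM95,EMS01,KS02,HM06,HM08} and the book \cite{KS12}. On unbounded
domains, invariant measures of finite energy were constructed in
\cite{BL06,BMO17}. Mixing was proved in \cite{N22} for bounded noise, and in
\cite{NZ24} for the damped white-forced equation on $\R^2$. The deterministic
theory of non-decaying flows in the pipe, in the class used here, is due to
Zelik \cite{Zel07} and Anthony and Zelik \cite{AZ14}. Kuksin and Shirikyan
\cite{KS17} asked whether such flows mix under random forcing, and Zhao
\cite{Zha26} settled the zero-flux case.

Zhao's paper is the closest to ours, and we keep four of its ideas: the local
inequality of Lemma~\ref{ehr}; the subtraction of one of finitely many test
fields in the Foia\c s--Prodi estimate; the compactness of the set of
coefficients satisfying \eqref{H1}; and the comparison with a finite-energy
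solution started at a late time. What we use is proved again below.

\subsubsection{The strategy of the proof}
\paragraph{Finite-energy solutions.}
We regard $u$ as the solution of a linear equation with drift $u$, and
separate the contribution of $u_0$ from that of the force. The first has
total dissipation at most $\|u_0\|^2/2$. The second stays, with high
probability, in a compact subset of $L^2(0,T;V)$, by the energy-equation
argument of Ball and Rosa \cite{Bal04,Ros98}. Hence $u$ is likely to lie
within a distance \emph{independent of $T$} from a finite set of test fields.
For large $T$, the viscous factor $e^{-\nu T}$ then gives a contraction in one
step. This replaces the asymptotic compactness of transition probabilities
and the long-time martingale estimates of \cite{Zha26}. We conclude by the
method of generalized couplings and the weak Harris theorem
\cite{HM08,HMS11,BKS20}, which needs no separate irreducibility argument.

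\paragraph{Infinite-energy solutions.}
For a weight $\theta(x)$, the natural test function $\theta^2u$ is not
divergence-free. In \cite{Zel07,AZ14,Zha26} it is corrected by solving a
backward Stokes problem. We construct instead a time-independent operator
$\MM$, close to multiplication by $\theta^2$, that is symmetric and preserves
both incompressibility and the no-slip condition. Its construction rests on
the classical integral formula for the operator Lyapunov equation. We have not
seen this multiplier elsewhere. As in \cite{AZ14}, we exploit the fact that
$H^1$ fields in $H$ lie in the domains of small powers of the Stokes operator.
As in \cite{Zel07}, we adapt the slope of the weight to the size of the
solution.

Testing with $\MM$ gives one differential inequality for the difference
between $u$ and any finite-energy approximate solution. We apply it twice.
First, it shows that at time $t$ an exponentially long piece of the pipe
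contains comparatively little energy. Second, it shows that cutting $u(t)$
off outside this piece has a negligible local effect at time $2t$. The
$L^\infty$ bounds, smoothing estimates and weighted $L^p$ Stokes theory of
\cite{Zha26} are not required.

\subsection*{Organization of the paper}
Sections \ref{S2} and \ref{S3} prove Theorem~\ref{T2}. Section~\ref{S4}
develops the weighted estimates, and Section~\ref{S5} proves
Theorem~\ref{T3}. The appendices contain the usual energy bounds and the proof
of Theorem~\ref{T1}.

\subsection*{Notations}
We write $\|\cdot\|_4$ for the $L^4(D)$ norm and $\|u\|_V:=\|\nabla u\|$. The
norm $\|f\|_\lip$ is the sum of $\|f\|_\infty$ and the Lipschitz constant of
$f$. The projection onto $\operatorname{span}\{e_1,\dots,e_N\}$ is $\PN$. The
Stokes operator $A$ is self-adjoint in $H$, with $A\ge1$ and
$\|A^{1/2}u\|=\|\nabla u\|$. The functional $B(a,r)\in V^*$ is defined by
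$(a\cdot\nabla)r$. We use freely the inequalities $\|u\|\le\|\nabla u\|$ and
$\|u\|_4^2\le C\|u\|\|\nabla u\|$ on $H_0^1$. Unless indicated otherwise,
constants depend only on $\RR,\nu,h$ and the fixed basis and weight. In
Sections \ref{S3} and \ref{S5} they may also depend on $\{b_j\}$.

We take the following parts of the classical finite-energy theory for granted;
see \cite{Tem01,KS12,BL06}.
\begin{itemize}
\item For $u_0\in H$, equation \eqref{NS} has a pathwise unique solution in
$C(\R_+;H)\cap L^2_\loc(\R_+;V)$. These solutions satisfy It\^o's formula for
$\|u\|^2$ and form a Feller Markov family, with semigroup $\SG_t$ and
transition function $P_t$. The same is true with the linear feedback in
\eqref{aux} below. If $u_0\in V$, then $u\in L^2_\loc(\R_+;H^2)$.
\item If $a\in L^4((0,T)\times D)$ is divergence-free and
$\ff\in L^2(0,T;V^*)$, the equation $\partial_tr+\nu Ar+B(a,r)=\ff$ with
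$r(0)\in H$ has a unique solution in $C([0,T];H)\cap L^2(0,T;V)$. It satisfies
$\frac12\ddt\|r\|^2+\nu\|\nabla r\|^2=\langle\ff,r\rangle$.
\end{itemize}

\section{Finite-dimensional stabilization}\label{S2}
Let $u$ be the solution issued from $u_0\in H$, and let $v$ solve
\begin{equation}\label{aux}
\partial_tv+\nu Av+B(v,v)=h+\eta+\nu N\PN(u-v),\qquad v(0)=u_0'\in H.
\end{equation}
Fix $C_1=C_1(\nu)>0$ such that
$2s\|g\|_4^2\le\frac\nu2\|\nabla g\|^2+C_1s^2\|g\|^2$ for all $s\ge0$ and
$g\in V$. Set
\[
\kappa:=\frac{\nu}{8\RR^2},\qquad
\alpha:=\min\Big\{\frac12,\frac{\kappa\nu}{4C_1}\Big\},\qquad
\Theta(u,u'):=\|u-u'\|^{2\alpha}e^{\kappa\|u\|^2}.
\]

\begin{prop}\label{stab}
There are $N,T,C$, depending only on $\RR,\nu,h$, with $e^{-\nu T}\le\frac12$,
such that for all $u_0,u_0'\in H$ and integers $n\ge0$,
\begin{equation}\label{contr}
\E\,\Theta(u(nT),v(nT))\le2^{-n}\Theta(u_0,u_0'),\qquad
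\E\Big(\int_0^\infty\|u-v\|^2\dd t\Big)^\alpha\le C\,\Theta(u_0,u_0').
\end{equation}
\end{prop}

\subsection{Compactness on a finite time interval}
Fix $T>0$ and write $Q:=(0,T)\times D$.

\begin{lemma}\label{ehr}
Let $\OO\subset D$ be bounded and $\epsilon>0$. For all sufficiently large $N$,
\[
\|g\|^2_{L^2(\OO)}\le\epsilon\big(\|\nabla g\|^2+N\|\PN g\|^2\big),
\qquad g\in V.
\]
\end{lemma}
\begin{proof}
Otherwise, along a sequence $N\to\infty$, there are $g_N$ with
$\|g_N\|_{L^2(\OO)}=1$ and $\|\nabla g_N\|^2+N\|\PN g_N\|^2<1/\epsilon$. Then
$g_N\rightharpoonup0$ in $V$, which contradicts Rellich's theorem.
\end{proof}

\begin{lemma}\label{comp}
Let $\mathcal Z\subset L^2(0,T;V)$ be compact and $M>0$. The solutions of
\begin{equation}\label{lin}
\partial_tr+\nu Ar+B(a,r)=h-B(a,z),\qquad r(0)=0,
\end{equation}
with $z\in\mathcal Z$, $\dive a=0$ and $\|a\|_{L^4(Q)},\|z\|_{L^4(Q)}\le M$,
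form a relatively compact subset of $L^2(0,T;V)$.
\end{lemma}
\begin{proof}
Take a sequence $(a_n,z_n,r_n)$. The energy equality reads
\begin{equation}\label{eneq}
\frac12\|r_n(T)\|^2+\nu\int_0^T\|\nabla r_n\|^2\dd t
=\int_0^T\big(\langle h,r_n\rangle-\langle(a_n\cdot\nabla)z_n,r_n\rangle\big)\dd t.
\end{equation}
Since $\|B(a_n,z_n)\|_{L^2(0,T;V^*)}\le M^2$, the sequence $r_n$ is bounded in
$L^\infty(0,T;H)\cap L^2(0,T;V)\subset L^4(Q)$, and $\partial_tr_n$ is bounded
in $L^2(0,T;V^*)$. Along a subsequence, $z_n\to z$ in $L^2(0,T;V)$,
$a_n\rightharpoonup a$ in $L^4(Q)$, $r_n\rightharpoonup r$ in $L^2(0,T;V)$,
and $r_n(T)\rightharpoonup r(T)$ in $H$.

Each $\langle r_n,e_j\rangle$ is bounded in $H^1(0,T)$ and so converges
uniformly. By Lemma~\ref{ehr}, $r_n\to r$ in $L^2((0,T)\times\OO)$ for every
bounded $\OO$. Consequently $a_n\otimes r_n\rightharpoonup a\otimes r$, and
likewise $a_n\otimes z_n\rightharpoonup a\otimes z$, in $L^2(Q)$. Thus $r$
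solves \eqref{lin}. Since $\nabla z_n$ converges strongly, the right-hand side
of \eqref{eneq} converges to the corresponding expression for $(a,z,r)$.
Comparing with the energy equality for $r$ gives
$\limsup\|r_n\|_{L^2(0,T;V)}\le\|r\|_{L^2(0,T;V)}$. Hence $r_n\to r$ strongly.
\end{proof}

\begin{lemma}\label{net}
For every $\delta>0$ there is a finite set $\Phi\subset C_0^\infty(Q;\R^2)$,
depending only on $T,\delta,\RR,\nu,h$, such that for every $u_0\in H$ the
event
\[
\mathcal G:=\Big\{\min_{\phi\in\Phi}\int_0^T\|\nabla(u-\phi)\|^2\dd t
\le2+\nu^{-1}\|u_0\|^2\Big\}
\]
satisfies $\PP(\mathcal G^c)\le\delta(1+\|u_0\|^2)$.
\end{lemma}
\begin{proof}
\textbf{Step I.} Bounded sets for the norm
$(\|\fw e\|^2+\|e\|_{H^1}^2)^{1/2}$ are relatively compact in $L^2$, so they
contain only finitely many $e_j$. Hence
$\|\fw e_j\|^2+\|e_j\|_{H^1}^2\to\infty$, and the sequences $b=\{b_j\}$
satisfying \eqref{H1} form a relatively compact subset of $\ell^2$.

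Let $z$ solve $\partial_tz+\nu Az=\eta$, $z(0)=0$. It depends linearly on $b$,
and $2\nu\E\int_0^T\|\nabla z\|^2\dd t\le T\|b\|_{\ell^2}^2$. The laws of $z$
on $L^2(0,T;V)$, for $b$ satisfying \eqref{H1}, are therefore relatively
compact, and so tight. Moreover, \eqref{A3} holds for $z$ as well as for $u$,
and gives
\[
\E\big(\|u\|_{L^4(Q)}^2+\|z\|^2_{L^4(Q)}\big)\le C(1+T+\|u_0\|^2).
\]
We can thus choose a compact set $\mathcal Z$ and a number $M$, independent of
$b$ and $u_0$, such that
\begin{equation}\label{good}
z\in\mathcal Z,\qquad\|u\|_{L^4(Q)}\le M,\qquad\|z\|_{L^4(Q)}\le M
\end{equation}
outside an event of probability at most $\delta(1+\|u_0\|^2)$.

\step{II} Suppose that \eqref{good} holds, and let $r$ solve \eqref{lin} with
$a=u$. By Lemma~\ref{comp}, $z+r$ belongs to a fixed compact subset of
$L^2(0,T;V)$. Let $\Phi$ be a finite $1$-net of this set in $L^2(0,T;H_0^1)$,
made of test fields. The remainder $p:=u-z-r$ solves
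\[
\partial_tp+\nu Ap+B(u,p)=0,\qquad p(0)=u_0,
\]
so $2\nu\int_0^T\|\nabla p\|^2\dd t\le\|u_0\|^2$. Writing
$u-\phi=(z+r-\phi)+p$, we see that $\mathcal G$ occurs.
\end{proof}

\subsection{The Foia\c s--Prodi estimate}
\begin{proof}[Proof of Proposition~\ref{stab}]
We may assume $u_0\ne u_0'$. Let $T$, with $e^{-\nu T}\le\frac12$, and
$\delta$ be given for now, and take $\Phi$ from Lemma~\ref{net}.

\step{I} By Lemma~\ref{ehr}, there is $N=N(\Phi,\nu)$ such that
\[
2\int_D|\nabla\phi(t)||g|^2\le\frac\nu2\big(\|\nabla g\|^2+N\|\PN g\|^2\big)
\qquad\text{for all }\phi\in\Phi,\ t\le T,\ g\in V.
\]
The difference $g:=u-v$ satisfies
\[
\ddt\|g\|^2+2\nu\big(\|\nabla g\|^2+N\|\PN g\|^2\big)
=-2\langle(g\cdot\nabla)u,g\rangle
\le2\|\nabla(u-\phi)\|\|g\|_4^2+2\int_D|\nabla\phi||g|^2 .
\]
By the choice of $C_1$ and $N$, for all $\phi\in\Phi\cup\{0\}$ and $t\le T$,
\begin{equation}\label{FP}
\rho(t):=\frac{\|g(t)\|^2}{\|g(0)\|^2}\le
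\exp\Big(-\nu t+C_1\int_0^t\|\nabla(u-\phi)\|^2\dd s\Big).
\end{equation}

\step{II} In this step the constants $C$ do not depend on $T,\delta,N$. Take
$\phi=0$ in \eqref{FP}. Since $4\alpha C_1\le\kappa\nu$, estimate \eqref{A1}
gives
\begin{equation}\label{rough}
\E\sup_{t\le T}\rho(t)^{4\alpha}\le2e^{\kappa\|u_0\|^2+CT}.
\end{equation}
On $\mathcal G$, the best choice of $\phi$ gives
$\rho(T)^{2\alpha}\le Ce^{-2\alpha\nu T}e^{\kappa\|u_0\|^2/2}$. On
$\mathcal G^c$ we use the Cauchy--Schwarz inequality, \eqref{rough}, and
$\PP(\mathcal G^c)\le C\delta e^{\kappa\|u_0\|^2}$. Altogether,
\[
\E\rho(T)^{2\alpha}\le
C\big(e^{-2\alpha\nu T}+\delta^{1/2}e^{CT}\big)e^{\kappa\|u_0\|^2}.
\]
By \eqref{A2}, $\E e^{2\kappa\|u(T)\|^2}\le Ce^{\kappa\|u_0\|^2}$. The
Cauchy--Schwarz inequality now yields
\[
\E\,\Theta(u(T),v(T))\le
C\big(e^{-2\alpha\nu T}+\delta^{1/2}e^{CT}\big)^{1/2}\Theta(u_0,u_0').
\]
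Choose first $T$ and then $\delta$ so that the factor in front of $\Theta$ is
at most $\frac12$. This fixes $\Phi$ and $N$ in terms of $\RR,\nu,h$.

\step{III} The Markov property of the pair $(u,v)$ gives the first bound in
\eqref{contr}. With \eqref{rough}, it also gives
$\E\sup_{[nT,(n+1)T]}\|g\|^{2\alpha}\le C2^{-n}\Theta(u_0,u_0')$. Summing over
$n$ and using the subadditivity of $s\mapsto s^\alpha$ proves the second
bound.
\end{proof}

\section{Mixing for finite-energy solutions}\label{S3}
From now on $N$ is the integer of Proposition~\ref{stab}. In this section,
$T$ is the time given there and \eqref{H2} is assumed. For $\Lambda\ge1$, put
\[
d(u,u'):=1\wedge\Lambda\min\{\Theta(u,u'),\Theta(u',u)\}.
\]

\subsection{Girsanov estimate and coupling}
\begin{lemma}\label{coup}
There is $\Lambda\ge1$ with the following property. For every $R_0>0$ there
are $\epsilon\in(0,\frac12]$ and $\tau\ge2T$ such that, if $d(u_0,u_0')<1$ or
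$\|u_0\|^2+\|u_0'\|^2\le R_0$, then some coupling $\pi$ of
$P_\tau(u_0,\cdot)$ and $P_\tau(u_0',\cdot)$ satisfies
$\langle d,\pi\rangle\le(1-\epsilon)\,d(u_0,u_0')$.
\end{lemma}
\begin{proof}
By symmetry, assume $\|u_0\|\le\|u_0'\|$. Write $\Theta_0:=\Theta(u_0,u_0')$
and $\tau=nT$ with $n\geq2$. Define
\[
m_t:=-\nu N\sum_{j\le N}b_j^{-1}\int_0^t\langle u-v,e_j\rangle\dd\beta_j,
\qquad Z:=\exp\big(m_\tau-\tfrac12\langle m\rangle_\tau\big).
\]
The feedback in \eqref{aux} is a shift of $\beta_1,\dots,\beta_N$. Stop this
shift when $\langle m\rangle$ reaches a level $k$. Girsanov's theorem and
pathwise uniqueness give
\[
\E\big[Z\,\mathbf 1\{v(\tau)\in\Gamma,\ \langle m\rangle_\tau<k\}\big]
\le P_\tau(u_0',\Gamma)
\]
for every Borel set $\Gamma$. Letting $k\to\infty$, we see that the marginals
of the measure
\[
\pi_0:=\E\big[(Z\wedge1)\,\mathbf 1\{(u(\tau),v(\tau))\in\cdot\,\}\big]
\]
are dominated by $P_\tau(u_0,\cdot)$ and $P_\tau(u_0',\cdot)$. Adding the
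normalized product of the two remainders turns $\pi_0$ into a coupling $\pi$.
Since $d\le1$ and $d\le\Lambda\Theta$, \eqref{contr} gives
\begin{equation}\label{cost}
\langle d,\pi\rangle\le1-\E(Z\wedge1)+2^{-n}\Lambda\Theta_0 .
\end{equation}
Put $S:=|m_\tau|^{2\alpha}+\langle m\rangle_\tau^\alpha$. By the
Burkholder--Davis--Gundy inequality and \eqref{contr}, $\E S\le C_2\Theta_0$,
with $C_2$ independent of $n$. Take $\Lambda:=1+4C_2$.

Suppose that $d(u_0,u_0')<1$, so that $d(u_0,u_0')=\Lambda\Theta_0$. As
$1-(Z\wedge1)\le1\wedge|\log Z|\le S$, the right-hand side of \eqref{cost} is
at most $(\frac14+2^{-n})\Lambda\Theta_0\le\frac12d(u_0,u_0')$.

Suppose that $d(u_0,u_0')=1$ and $\|u_0\|^2+\|u_0'\|^2\le R_0$. Then
$\Theta_0\le C(R_0)$. With probability at least $\frac12$ we have
$S\le2C_2C(R_0)$, which bounds $Z$ from below. So
$\E(Z\wedge1)\ge2\epsilon$ for some $\epsilon=\epsilon(R_0)>0$ independent of
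$n$. For large $n$, the right-hand side of \eqref{cost} is at most
$1-\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\textbf{Step I.} This step is the weak Harris argument of \cite{HMS11}. Let
$F(u,u'):=\|u\|^2+\|u'\|^2$. With $C_0$ as in Appendix~\ref{AA}, apply
Lemma~\ref{coup} with $R_0:=8C_0/\nu$, and put
\[
\beta:=\epsilon/R_0,\qquad\tilde d:=\sqrt{d\,(1+\beta F)}.
\]
Fix $u_0,u_0'$, and let $d,F,\tilde d$ also denote the values at this pair.
Since $e^{-\nu\tau}\le\frac14$, \eqref{A3} shows that every coupling $\pi$ of
$P_\tau(u_0,\cdot)$ and $P_\tau(u_0',\cdot)$ satisfies
\[
\langle\tilde d,\pi\rangle^2\le
\langle d,\pi\rangle\big(1+\tfrac14\beta(F+R_0)\big).
\]
If $d<1$ or $F\le R_0$, the coupling of Lemma~\ref{coup} makes the right-hand
side at most $(1-\epsilon)(1+\epsilon)\tilde d^2$. Otherwise $d=1$ and
$F>R_0$, and for any coupling it is at most
$1+\frac12\beta F\le\frac{1+\epsilon/2}{1+\epsilon}\tilde d^2$. Hence there is
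$\lambda<1$ such that, for bounded Borel $f$,
\[
|f(u)-f(u')|\le\tilde d(u,u')\ \text{ for all }u,u'\quad\Longrightarrow\quad
|\SG_\tau f(u)-\SG_\tau f(u')|\le\lambda\tilde d(u,u')\ \text{ for all }u,u'.
\]

\step{II} Let $\|f\|_{\lip(H)}\le1$. Then
$|f(u)-f(u')|\le2(1\wedge\|u-u'\|)\le2\tilde d(u,u')$. Iterating Step I, and
using \eqref{A3} for the remaining fraction of a period, we get $\gamma>0$
such that
\[
|\SG_tf(u)-\SG_tf(u')|\le Ce^{-\gamma t}(1+\|u\|+\|u'\|).
\]
Integration in $u'$ against $P_s(0,\cdot)$ gives
$|\SG_tf(u)-\SG_{t+s}f(0)|\le Ce^{-\gamma t}(1+\|u\|)$ for all $s\ge0$. Taking
$u=0$, we see that $P_t(0,\cdot)$ is Cauchy in the dual-Lipschitz metric,
which is complete. Its limit $\mu$ is invariant by the Feller property, and
letting $s\to\infty$ gives \eqref{mixH}. Convergence from any initial law, and
with it uniqueness, follows by dominated convergence.

Finally, \eqref{A3} and Fatou's lemma give
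$\int\|u\|^2\mu(\mathrm du)\le C_0/\nu$. By \eqref{A3} again, a stationary
solution lies in $L^2(0,1;V)$, so $\mu(V)=1$. It then lies in $L^2(0,1;H^2)$,
so $\mu(H^2)=1$. It remains to recall that $H^2\subset L^\infty$. \qed

\section{Weighted estimates for infinite-energy solutions}\label{S4}
Each $g\in H_\loc$ equals $\nabla^\perp\psi_g$, where
$\nabla^\perp:=(\partial_y,-\partial_x)$ and
$\psi_g(x,y):=\int_{-1}^yg_1(x,y')\dd y'$. Since the flux is zero, $\psi_g$
vanishes on both walls. In particular $H=\nabla^\perp H_0^1$ and
$V=\nabla^\perp H_0^2$. For a smooth function $\chi(x)$, define the
divergence-free cut-off
\[
\CC_\chi g:=\nabla^\perp(\chi\psi_g)=\chi g-(0,\chi'\psi_g).
\]
With $[\Delta,\chi]=2\chi'\partial_x+\chi''$, integration by parts in $x$
gives
\begin{equation}\label{comm}
\langle g,\CC_\chi\varphi\rangle-\langle\CC_\chi g,\varphi\rangle
=-\langle\psi_g,[\Delta,\chi]\psi_\varphi\rangle
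=\langle[\Delta,\chi]\psi_g,\psi_\varphi\rangle .
\end{equation}
For $\ve\in(0,1]$ and $\fz\in\R$, we use the weight
\[
\theta(x)=\theta_{\ve,\fz}(x):=\frac1{\cosh\ve(x-\fz)},\qquad
\theta\le1,\quad|\theta'|\le\ve\theta,\quad|\theta''|\le\ve^2\theta .
\]
No constant below depends on $\ve$ or $\fz$. Let $H_\theta$ consist of the
$g\in H_\loc$ with $\theta g\in L^2$, and let $V_\theta$ consist of those that
also satisfy $\theta\nabla g\in L^2$ and $g|_{\partial D}=0$. The Poincar\'e
inequality in $y$ gives $\|\theta\psi_g\|\le\|\theta g\|$ on $H_\theta$ and
$\|\theta g\|\le\|\theta\nabla g\|$ on $V_\theta$. Thus $\CC_\theta$ maps
$H_\theta$ to $H$, with $\|\CC_\theta g-\theta g\|\le\ve\|\theta g\|$. It also
maps $V_\theta$ to $V$, and for $g\in V_\theta$, $\varphi\in V$,
\begin{equation}\label{close}
\|\nabla\CC_\theta g-\theta\nabla g\|\le C\ve\|\theta\nabla g\|,\qquad
\|\theta^{-1}\nabla\CC_\theta\varphi-\nabla\varphi\|\le C\ve\|\nabla\varphi\|.
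\end{equation}

\subsection{A symmetric divergence-free multiplier}
\begin{prop}\label{mult}
There is $\ve_1>0$ such that for $\ve\le\ve_1$ one can find a bounded operator
$E$ on $H$, preserving $V$, for which $\MM:=\CC_\theta(1+E)\CC_\theta$ has the
following properties.
\begin{enumerate}
\item The bilinear form $\langle g,\MM g'\rangle$ is continuous and symmetric
on $H_\theta$, and $\EE(g):=\langle g,\MM g\rangle$ satisfies
$\frac12\|\theta g\|^2\le\EE(g)\le2\|\theta g\|^2$.
\item For $g\in V_\theta$,
\begin{equation}\label{Mclose}
\|\theta^{-1}\nabla\MM g-\theta\nabla g\|\le C\ve\|\theta\nabla g\|
\le\tfrac14\|\theta\nabla g\|.
\end{equation}
\end{enumerate}
\end{prop}

The only property of the Stokes semigroup needed, beyond the spectral theorem,
is the following one.

\begin{lemma}\label{layer}
If $w\in H^2\cap H_0^1$, then
$\|Ae^{-tA}\nabla^\perp w\|\le Ct^{-3/4}e^{-t/2}\|w\|_{H^2}$ for all $t>0$.
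\end{lemma}
\begin{proof}
For $t\ge1$ this follows from $A\ge1$. For $\delta\in(0,1)$, let $\zeta(y)$
vanish near $\pm1$ and equal $1$ for $|y|\le1-\delta$, with
$|\zeta^{(j)}|\le C\delta^{-j}$ for $j\leq2$. The Sobolev inequality in $y$
gives $\int_\R\sup_y|\nabla w|^2\dd x\le C\|w\|_{H^2}^2$. Also,
$|w|\le\delta\sup_y|\nabla w|$ where $|y|\ge1-\delta$. Hence
\[
\|\nabla^\perp((1-\zeta)w)\|\le C\delta^{1/2}\|w\|_{H^2},\qquad
\|\nabla^\perp(\zeta w)\|_V\le C\delta^{-1/2}\|w\|_{H^2}.
\]
The spectral theorem now bounds $\|Ae^{-tA}\nabla^\perp w\|$ by
$C(t^{-1}\delta^{1/2}+t^{-1/2}\delta^{-1/2})\|w\|_{H^2}$. Take
$\delta=\sqrt t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mult}]
\textbf{Step I.} For $\varphi\in H$, put $L\varphi:=\nabla^\perp w$, where
$w\in H^2\cap H_0^1$ solves $\Delta w=\theta^{-1}[\Delta,\theta]\psi_\varphi$.
By \eqref{comm},
\begin{equation}\label{defL}
\langle g,\CC_\theta\varphi\rangle=\langle\CC_\theta g,(1+L)\varphi\rangle,
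\qquad g\in H_\theta,\ \varphi\in H.
\end{equation}
We have $\|w\|_{H^2}\le C\|\Delta w\|\le C\ve\|\varphi\|$. So
Lemma~\ref{layer} gives, in the operator norm on $H$,
\begin{equation}\label{Lsmall}
\|L\|+\int_0^\infty\|Ae^{-tA}L\|\dd t\le C\ve .
\end{equation}

\step{II} We look for $E$ such that $(1+L)(1+E)$ is self-adjoint. Given a
bounded operator $E$ on $H$, define
\[
J:=L(1+E),\qquad I:=\int_0^\infty Ae^{-tA}Je^{-tA}\dd t .
\]
By \eqref{Lsmall}, the map $E\mapsto I+I^*-J$ is a contraction for small
$\ve$. Its fixed point satisfies $\|E\|+\|J\|+\|I\|\le C\ve$ and
\[
(1+L)(1+E)=1+E+J=1+I+I^* .
\]
By \eqref{defL},
$\langle g,\MM g'\rangle=\langle\CC_\theta g,(1+I+I^*)\CC_\theta g'\rangle$.
This proves the first assertion.

\step{III} Let $G\in V$. Integrating $\ddt(e^{-tA}Je^{-tA}G)$ over
$(0,\infty)$ gives $JG=IG+\int_0^\infty e^{-tA}JAe^{-tA}G\dd t$. Therefore
\[
EG=\int_0^\infty e^{-tA}(J^*-J)Ae^{-tA}G\dd t .
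\]
Since $\int_0^\infty\|A^{1/2}e^{-tA}\varphi\|^2\dd t=\frac12\|\varphi\|^2$,
the Cauchy--Schwarz inequality shows that for $\varphi\in V$,
\[
|\langle EG,A^{1/2}\varphi\rangle|
\le2\|J\|\int_0^\infty\|Ae^{-tA}G\|\,\|A^{1/2}e^{-tA}\varphi\|\dd t
\le\|J\|\,\|\nabla G\|\,\|\varphi\| .
\]
Thus $EG\in V$ and $\|\nabla EG\|\le C\ve\|\nabla G\|$. Together with
\eqref{close}, this gives \eqref{Mclose}.
\end{proof}

\begin{coro}\label{ident}
Let $\ve\le\ve_1$, and let $g\in C([0,T];H_\theta)\cap L^2(0,T;V_\theta)$
satisfy
\begin{equation}\label{weak}
\ddt\langle g,\varphi\rangle+\nu\langle\nabla g,\nabla\varphi\rangle
=\langle F,\nabla\varphi\rangle+\langle\ff,\varphi\rangle,
\qquad\varphi\in C_0^\infty(D)\cap H,
\end{equation}
where $\theta F\in L^2((0,T)\times D)$ and $\ff\in L^2(0,T;V^*)$. Then
$\EE(g)$ is absolutely continuous, and
\begin{equation}\label{wen}
\ddt\EE(g)+\frac{3\nu}2\|\theta\nabla g\|^2
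\le2\langle F,\nabla\MM g\rangle+2\langle\ff,\MM g\rangle .
\end{equation}
\end{coro}
\begin{proof}
The operator $\CC_\theta$ preserves $C_0^\infty(D)\cap H$, which is dense in
$V$. By \eqref{close}, identity \eqref{weak} therefore extends to the test
functions $\CC_\theta\varphi$ with $\varphi\in V$. Mollify it in time and test
with $\MM g_\delta$, where $g_\delta$ is the mollification of $g$. By
symmetry,
$\langle\partial_tg_\delta,\MM g_\delta\rangle=\frac12\ddt\EE(g_\delta)$.
Integrate in time and let $\delta\to0$. Finally,
$\langle\nabla g,\nabla\MM g\rangle\ge\frac34\|\theta\nabla g\|^2$ by
\eqref{Mclose}.
\end{proof}

\subsection{Comparison with finite-energy fields}
The rest of this section is pathwise. We fix a trajectory $u$ of an
infinite-energy solution, together with the path $W$, which is continuous in
$V$ by \eqref{H1}. Being continuous in $X$ and locally bounded in
$\|\cdot\|_b$, the trajectory is continuous in every $H_\theta$.

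\begin{prop}\label{compare}
There are $\ve_0\in(0,\ve_1]$ and $C_3$, depending only on $\nu$, with the
following property. Let $z\in C([t_0,t_1];H)\cap L^2(t_0,t_1;V)$ satisfy
\[
\partial_tz+\nu Az+B(z,z)=h+\eta-\ff,\qquad\ff\in L^2(t_0,t_1;V^*),
\]
and put $g:=u-z$. If $\ve(1+\sup_{[t_0,t_1]}\|g\|_b)\le\ve_0$, then on
$[t_0,t_1]$,
\begin{equation}\label{main}
\ddt\EE(g)+\nu\|\theta\nabla g\|^2\le C_3\|z\|_4^4\,\EE(g)+C\|\ff\|_{V^*}^2 .
\end{equation}
\end{prop}
\begin{proof}
The field $g$ satisfies \eqref{weak} with
$F=g\otimes g+g\otimes z+z\otimes g$. On each $D_k$, $k\in\mathbb Z$, the
weight is comparable to a constant, and
$\|g\|^2_{L^4(D_k)}\le C\|g\|_{L^2(D_k)}\|\nabla g\|_{L^2(D_k)}$. Squaring and
summing over $k$ gives
\[
\big\|\theta|g|^2\big\|\le C\|g\|_b\|\theta\nabla g\| .
\]
We have
$\langle g\otimes g,\theta^2\nabla g\rangle=-\int_D\theta\theta'g_1|g|^2$.
Hence, by \eqref{Mclose},
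\[
|\langle g\otimes g,\nabla\MM g\rangle|
\le C\ve\big\|\theta|g|^2\big\|\,\|\theta\nabla g\|
\le C\ve\|g\|_b\|\theta\nabla g\|^2 .
\]
Since $\|\theta^{-1}\nabla\MM g\|\le2\|\theta\nabla g\|$, the other terms on
the right of \eqref{wen} are at most
\[
C\big(\|z\|_4\|\theta g\|_4+\|\ff\|_{V^*}\big)\|\theta\nabla g\|
\le C\|z\|_4\|\theta g\|^{1/2}\|\theta\nabla g\|^{3/2}
+C\|\ff\|_{V^*}\|\theta\nabla g\| .
\]
Young's inequality and a small enough $\ve_0$ give \eqref{main}.
\end{proof}

Taking $\ff=0$ and $g(0)=0$, we see that an infinite-energy solution with
$u_0\in H$ coincides with the finite-energy one. The next application of
\eqref{main} uses a field $z$ so small that its effect is absorbed by
viscosity, in the manner of Hopf's extension of boundary data.

\begin{prop}\label{apriori}
There are $c_0,c_1>0$ with the following property. Let $T>0$ and
$K\ge1+\|u_0\|_b^2$, and suppose that
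\begin{equation}\label{osc}
\sup_{0\le s\le1/K}\|W(k/K+s)-W(k/K)\|_V\le c_0
\qquad\text{for all integers }0\le k\le KT.
\end{equation}
Then for all $t\le T$, $\ve\le c_1/K$ and $\fz\in\R$,
\begin{equation}\label{bounds}
\|u(t)\|_b\le CK,\qquad
\|\theta u(t)\|^2\le C\big(e^{-\nu t/4}K\ve^{-1}+K^2\big),
\end{equation}
and $\int_0^T\|\nabla u\|^2_{L^2(D_\fz)}\dd t\le C(1+T)K^2$.
\end{prop}
\begin{proof}
Let $\overline W$ be the piecewise linear interpolation of $W$ at the points
$k/K$, and put $z:=W-\overline W$. Then $z(0)=0$, $\|z\|_V\le2c_0$ and
$\|\partial_t\overline W\|\le c_0K$ on $[0,T]$. Choose $c_0$ so that
$C_3\|z\|_4^4\le\nu/4$. The residual
$\ff=h+\partial_t\overline W-\nu Az-B(z,z)$ satisfies $\|\ff\|_{V^*}\le CK$.

Let $g:=u-z$ and $M:=\sup_{t\le T}\|g(t)\|_b$, which is finite by the
definition of a solution. We have $\|\theta\nabla g\|^2\ge\frac12\EE(g)$ and
$\EE(u_0)\le C\|u_0\|_b^2/\ve\le CK/\ve$. So \eqref{main} gives
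\begin{equation}\label{decay}
\EE(g(t))\le C\big(e^{-\nu t/4}K\ve^{-1}+K^2\big)
\qquad\text{whenever }\ve(1+M)\le\ve_0 .
\end{equation}
Take $\ve=\ve_0/(1+M)$, and then the supremum over $\fz$ and $t$. This yields
$M^2\le CK(1+M)+CK^2$, and so $M\le CK$. Thus \eqref{decay} holds for all
$\ve\le c_1/K$, which proves \eqref{bounds}. The last assertion follows by
integrating \eqref{main} with $\ve=c_1/K$.
\end{proof}

\section{Mixing for infinite-energy solutions}\label{S5}
\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\|f\|_{\lip(X)}\le1$. Since $d_\loc(u,u')\le\|u-u'\|$, the restriction of
$f$ to $H$ satisfies $\|f\|_{\lip(H)}\le1$. With $\gamma$ from \eqref{mixH},
set
\[
\sigma:=\min\{\nu/32,\gamma/2\},\qquad K:=e^{\sigma t},\qquad\ell:=K^9 .
\]
We shall prove that
\begin{equation}\label{goal}
|\E f(u(2t))-\langle f,\mu\rangle|\le Ce^{-\sigma t/2}(1+\|u_0\|_b),
\end{equation}
which is \eqref{mixX}. We may assume $K\ge K_*+\|u_0\|_b^2$ for a large
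constant $K_*$, because otherwise \eqref{goal} follows from $|f|\le1$.

\step{I} We truncate the solution at time $t$. Let $\mathcal A_1$ be the event
\eqref{osc} with $T=2t$. By Doob's inequality and the bound
$\E\|W(s)\|_V^4\le Cs^2$,
\[
\PP(\mathcal A_1^c)\le C(2tK+1)K^{-2}\le C(1+t)/K .
\]
Let $\chi(x)$ be a smooth function equal to $1$ for $|x|\le\ell$ and to $0$
for $|x|\ge\ell+1$, with $|\chi|+|\chi'|\le3$. Apply \eqref{bounds} with
$\ve=1/\ell$ and $\fz=0$. Since $e^{-\nu t/4}K\ell\le K^2$, there is a
constant $C_4$ such that on $\mathcal A_1$,
\begin{equation}\label{onA1}
\sup_{s\le2t}\|u(s)\|_b\le CK,\qquad\|\CC_\chi u(t)\|\le C_4K .
\end{equation}
Let $\tilde u$ be the finite-energy solution on $[t,\infty)$, driven by the
same noise, with the $\mathcal F_t$-measurable initial value
\[
\tilde u(t):=\mathbf 1\{\|\CC_\chi u(t)\|\le C_4K\}\;\CC_\chi u(t).
\]
The Markov property in $H$ and \eqref{mixH} give
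\begin{equation}\label{tildemix}
|\E f(\tilde u(2t))-\langle f,\mu\rangle|\le CKe^{-\gamma t}\le C/K .
\end{equation}
By \eqref{A3} and Markov's inequality, the event
\[
\mathcal A_2:=\Big\{\sup_{t\le s\le2t}\|\tilde u(s)\|^2
+\int_t^{2t}\|\nabla\tilde u\|^2\dd s\le K^3\Big\}
\]
satisfies $\PP(\mathcal A_2^c)\le C(1+t+K^2)/K^3\le C(1+t)/K$.

\step{II} We compare $u$ with $\tilde u$ on $\mathcal A_1\cap\mathcal A_2$.
Put $g:=u-\tilde u$. By \eqref{onA1} and the definition of $\mathcal A_2$,
\[
\sup_{t\le s\le2t}\|g(s)\|_b\le CK^{3/2},\qquad
\int_t^{2t}\|\tilde u\|_4^4\dd s\le CK^6 .
\]
For large $K_*$, Proposition~\ref{compare} therefore applies on $[t,2t]$ with
$z=\tilde u$, $\ff=0$, $\ve=K^{-2}$ and $\fz=0$. The field $g(t)$ vanishes for
$|x|\le\ell$, and $\|g(t)\|_b\le CK$. Since $\theta\le2e^{-\ve|x|}$, it
follows that $\EE(g(t))\le CK^2\ve^{-1}e^{-2\ve\ell}=CK^4e^{-2K^7}$. By
\eqref{main} and Gronwall's inequality,
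\[
\|\theta g(2t)\|^2\le CK^4\exp\big(CK^6-2K^7\big)\le CK^{-2}.
\]
As $\ve\le\frac12$, we deduce that on $\mathcal A_1\cap\mathcal A_2$,
\[
d_\loc(u(2t),\tilde u(2t))\le\sum_{k\ge1}2^{-k}\cosh(\ve k)\,\|\theta g(2t)\|
\le C/K .
\]
Together with \eqref{tildemix} and the bounds on $\PP(\mathcal A_1^c)$ and
$\PP(\mathcal A_2^c)$, this shows that the left-hand side of \eqref{goal} is
at most $C(1+t)e^{-\sigma t}$. Thus \eqref{goal} holds.

\step{III} Solutions issued from $H$ are the finite-energy ones, so $\mu$ is
invariant as a measure on $X$. If the initial law is a probability measure
$\lambda$ on $X$, then by \eqref{mixX} the dual-Lipschitz distance between the
law of $u(t)$ and $\mu$ is at most
\[
\int_X\min\big\{2,\,Ce^{-\gamma't}(1+\|u_0\|_b)\big\}\,\lambda(\mathrm du_0).
\]
This tends to zero by dominated convergence. If $\lambda$ is invariant, it
follows that $\lambda=\mu$.
\end{proof}

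\appendix
\section{A priori energy estimates}\label{AA}
The following bounds are standard; compare \cite{KS12}. For a finite-energy
solution, put
\[
\NN_T:=\sup_{t\le T}\Big(\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\dd s\Big),
\qquad C_0:=\RR^2+2\|h\|^2/\nu .
\]
\begin{lemma}
With $\kappa=\nu/(8\RR^2)$, for all $T\ge0$,
\begin{gather}
\E e^{\kappa\NN_T}\le2\exp\big(\kappa(\|u_0\|^2+C_0T)\big),\label{A1}\\
\E e^{2\kappa\|u(T)\|^2}\le
\exp\big(2\kappa(e^{-\nu T}\|u_0\|^2+C_0/\nu)\big),\label{A2}\\
\E\NN_T\le\|u_0\|^2+C(1+T),\qquad
\E\|u(T)\|^2\le e^{-\nu T}\|u_0\|^2+C_0/\nu.\label{A3}
\end{gather}
\end{lemma}
\begin{proof}
Let $\omega:[0,T]\to[0,2\kappa]$ be smooth and deterministic, and put
$m_t:=2\int_0^t\omega\langle u,\mathrm dW\rangle$. Then
$\frac12\mathrm d\langle m\rangle\le2\omega^2\RR^2\|u\|^2\dd t
\le\frac\nu2\omega\|\nabla u\|^2\dd t$. It\^o's formula and
$2\langle h,u\rangle\le\frac\nu2\|\nabla u\|^2+2\|h\|^2/\nu$ give
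\[
\mathrm d(\omega\|u\|^2)+\big(\nu\omega\|\nabla u\|^2-\omega'\|u\|^2\big)\dd t
\le C_0\omega\dd t+\mathrm d\big(m-\tfrac12\langle m\rangle\big).
\]
The process $\exp(m-\frac12\langle m\rangle)$ is a supermartingale. With
$\omega=2\kappa$, the maximal inequality gives
$\PP\{\NN_T>\|u_0\|^2+C_0T+s\}\le e^{-2\kappa s}$, and \eqref{A1} follows. The
choice $\omega(t)=2\kappa e^{\nu(t-T)}$ gives \eqref{A2}. Jensen's inequality
then gives \eqref{A3}.
\end{proof}

\section{Global well-posedness in the uniformly local spaces}\label{AB}
Theorem~\ref{T1} follows from a single pathwise stability estimate. As in
\cite{AZ14}, it combines a weighted estimate with a local one. Fix
$\ve=\ve_1$, and write $D_k^*:=(k-1,k+2)\times(-1,1)$ and
$Q_k:=(0,T)\times D_k$ for $k\in\mathbb Z$.

\begin{prop}\label{uniq}
Let $u,u'$ be two solutions driven by the same path $W$. Put $a:=|u|+|u'|$ and
$g:=u-u'$, and suppose that $\sup_k\|a\|_{L^4(Q_k)}\le M$. Then the quantities
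\[
n_k:=\sup_{t\le T}\|g\|^2_{L^2(D_k^*)}+\int_0^T\|\nabla g\|^2_{L^2(D_k^*)}\dd t
\]
satisfy
\begin{equation}\label{lipdep}
\sum_ke^{-\ve|k|}n_k\le C_{M,T}\sum_ke^{-\ve|k|}\|g(0)\|^2_{L^2(D_k)} .
\end{equation}
\end{prop}
\begin{proof}
By iteration, it suffices to treat $T\le1$ small in terms of $M$. The field
$g$ satisfies \eqref{weak} with $\ff=0$ and $|F|\le a|g|$. By \eqref{wen},
$\ddt\EE(g)+\nu\|\theta\nabla g\|^2\le C\|\theta F\|^2$. Taking $\fz=k$ gives
\begin{equation}\label{B1}
n_k\le C\sum_le^{-2\ve|k-l|}
\big(\|g(0)\|^2_{L^2(D_l)}+M^2\|g\|^2_{L^4(Q_l)}\big).
\end{equation}
We claim that
\begin{equation}\label{B2}
\|g\|^2_{L^4(Q_l)}\le C_M\big(\|g(0)\|^2_{L^2(D_l^*)}+T^{1/6}n_l\big).
\end{equation}
Granting this, insert it in \eqref{B1}, multiply by $e^{-\ve|k|}$ and sum over
$k$. The $n_l$ are bounded, so for small $T$ the terms containing them can be
absorbed. This gives \eqref{lipdep}.

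\step{I} To prove \eqref{B2}, we localize the equation. Let $\chi$ be a
translate of a fixed cut-off, equal to $1$ on $[l,l+1]$ and supported in
$(l-1,l+2)$. Put $G:=\CC_\chi g$ and $q:=\nabla^\perp w$, where
$w\in H^2\cap H_0^1$ solves $-\Delta w=[\Delta,\chi]\psi_g$. Then
$\|w\|_{H^2}\le C\|g\|_{L^2(D_l^*)}$, and by \eqref{comm},
$\langle g,\CC_\chi\varphi\rangle=\langle G+q,\varphi\rangle$.

Write $\nabla\CC_\chi\varphi=\chi\nabla\varphi+R\varphi$. The entries of
$R\varphi$ are combinations of $\chi'\varphi$ and $\chi''\psi_\varphi$, so
$\|R\varphi\|_{H_0^1(D_l^*)}\le C\|\nabla\varphi\|$ for $\varphi\in V$.
Testing \eqref{weak} with $\CC_\chi\varphi$ gives
\[
\partial_t(G+q)+\nu AG=\ff_l,\qquad\langle\ff_l,\varphi\rangle:=
\langle\chi F+\nu Rg,\nabla\varphi\rangle+\langle F-\nu\nabla g,R\varphi\rangle .
\]
Let $a_l(t):=\|a(t)\|_{L^4(D_l^*)}$, so that $\int_0^Ta_l^4\dd t\le3M^4$.
Integrating by parts in $\langle\nabla g,R\varphi\rangle$ and using
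$\|\chi g-G\|_4\le C\|g\|_{L^2(D_l^*)}$, we find
\begin{equation}\label{B3}
\|\ff_l\|_{V^*}\le Ca_l\|G\|_4+C(1+a_l)n_l^{1/2}.
\end{equation}

\step{II} Write $G=r+Y$, where $\partial_tr+\nu Ar=\ff_l$ and
$r(0)=G(0)+q(0)$. Then $\partial_t(Y+q)+\nu AY=0$ and $(Y+q)(0)=0$, so
\[
Y(t)=-q(t)+\nu\int_0^tAe^{-\nu(t-s)A}q(s)\dd s .
\]
Lemma~\ref{layer} implies
$\|A^{9/8}e^{-sA}q\|\le Cs^{-7/8}e^{-s/4}\|w\|_{H^2}$. Since also
$q=\int_0^\infty Ae^{-sA}q\dd s$, we obtain
$\sup_t\|A^{1/8}Y\|^2\le Cn_l$. By \eqref{B3},
$\int_0^T\|\ff_l\|_{V^*}^2\dd t\le C_Mn_l$. The energy estimate for $r$ then
gives $\int_0^T\|\nabla Y\|^2\dd t\le C_Mn_l$. Using
$D(A^{1/4})\subset H^{1/2}\subset L^4$, we have
$\|Y\|_4\le C\|A^{1/8}Y\|^{2/3}\|\nabla Y\|^{1/3}$. H\"older's inequality in
time yields
\[
\|Y\|^2_{L^4((0,T)\times D)}\le C_MT^{1/6}n_l .
\]
Finally, \eqref{B3}, the bound $\|G\|_4\le\|r\|_4+\|Y\|_4$ and Young's
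inequality give
\[
\ddt\|r\|^2+\frac\nu2\|\nabla r\|^2\le
Ca_l^4\|r\|^2+Ca_l^2\|Y\|_4^2+C(1+a_l^2)n_l .
\]
By Gronwall's inequality, $\|r\|^2_{L^4((0,T)\times D)}$ is bounded by the
right-hand side of \eqref{B2}. Since $g=r+Y$ on $D_l$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By the Ladyzhenskaya inequality on $D_k$, any two solutions satisfy the
hypothesis of Proposition~\ref{uniq} for some $M$. This gives uniqueness.

For existence, let $u^m$ be the finite-energy solution issued from
$\CC_{\chi_m}u_0$, where $\chi_m$ is the cut-off of Section~\ref{S5} with
$\ell=m$. These initial data are bounded in $\|\cdot\|_b$ and converge locally
to $u_0$. For a given path $W$ and $T>0$, condition \eqref{osc} holds for all
large $K$. So Proposition~\ref{apriori} bounds $\sup_{t\le T}\|u^m\|_b$ and
$\sup_\fz\int_0^T\|\nabla u^m\|^2_{L^2(D_\fz)}\dd t$ uniformly in $m$. By
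\eqref{lipdep}, $u^m$ is Cauchy in
$C([0,T];L^2(D_k))\cap L^2(0,T;H^1(D_k))$ for every $k$. The limit inherits
the bounds and satisfies the equation. Its value at time $t$ is a measurable
function of $u_0$ and $W|_{[0,t]}$, being a pointwise limit of such functions.
Pathwise uniqueness and the independence of the increments of $W$ then give
the Markov property.
\end{proof}

\begin{thebibliography}{BMO17}
\bibitem[AZ14]{AZ14} P. Anthony and S. Zelik, Infinite-energy solutions for
the Navier--Stokes equations in a strip revisited, \emph{Commun. Pure Appl.
Anal.} 13 (2014), 1361--1393.
\bibitem[Bal04]{Bal04} J. M. Ball, Global attractors for damped semilinear
wave equations, \emph{Discrete Contin. Dyn. Syst.} 10 (2004), 31--52.
\bibitem[BKS20]{BKS20} O. Butkovsky, A. Kulik and M. Scheutzow, Generalized
couplings and ergodic rates for SPDEs and other Markov models, \emph{Ann.
Appl. Probab.} 30 (2020), 1--39.
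\bibitem[BL06]{BL06} Z. Brze\'zniak and Y. Li, Asymptotic compactness and
absorbing sets for 2D stochastic Navier--Stokes equations on some unbounded
domains, \emph{Trans. Amer. Math. Soc.} 358 (2006), 5587--5629.
\bibitem[BMO17]{BMO17} Z. Brze\'zniak, E. Motyl and M. Ondrejat, Invariant
measure for the stochastic Navier--Stokes equations in unbounded 2D domains,
\emph{Ann. Probab.} 45 (2017), 3145--3201.
\bibitem[EMS01]{EMS01} W. E, J. C. Mattingly and Ya. Sinai, Gibbsian dynamics
and ergodicity for the stochastically forced Navier--Stokes equation,
\emph{Comm. Math. Phys.} 224 (2001), 83--106.
\bibitem[FM95]{FM95} F. Flandoli and B. Maslowski, Ergodicity of the 2-D
Navier--Stokes equation under random perturbations, \emph{Comm. Math. Phys.}
172 (1995), 119--141.
\bibitem[HM06]{HM06} M. Hairer and J. C. Mattingly, Ergodicity of the 2D
Navier--Stokes equations with degenerate stochastic forcing, \emph{Ann. of
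Math.} 164 (2006), 993--1032.
\bibitem[HM08]{HM08} M. Hairer and J. C. Mattingly, Spectral gaps in
Wasserstein distances and the 2D stochastic Navier--Stokes equations,
\emph{Ann. Probab.} 36 (2008), 2050--2091.
\bibitem[HMS11]{HMS11} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic
coupling and a general form of Harris' theorem with applications to stochastic
delay equations, \emph{Probab. Theory Related Fields} 149 (2011), 223--259.
\bibitem[KS02]{KS02} S. Kuksin and A. Shirikyan, Coupling approach to
white-forced nonlinear PDEs, \emph{J. Math. Pures Appl.} 81 (2002), 567--602.
\bibitem[KS12]{KS12} S. Kuksin and A. Shirikyan, \emph{Mathematics of
Two-Dimensional Turbulence}, Cambridge University Press, 2012.
\bibitem[KS17]{KS17} S. Kuksin and A. Shirikyan, Rigorous results in
space-periodic two-dimensional turbulence, \emph{Phys. Fluids} 29 (2017),
125106.
\bibitem[Ner22]{N22} V. Nersesyan, Ergodicity for the randomly forced
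Navier--Stokes system in a two-dimensional unbounded domain, \emph{Ann. Henri
Poincar\'e} 23 (2022), 2277--2294.
\bibitem[NZ24]{NZ24} V. Nersesyan and M. Zhao, Polynomial mixing for the
white-forced Navier--Stokes system in the whole space, arXiv:2410.15727, 2024.
\bibitem[Ros98]{Ros98} R. Rosa, The global attractor for the 2D Navier--Stokes
flow on some unbounded domains, \emph{Nonlinear Anal.} 32 (1998), 71--85.
\bibitem[Tem01]{Tem01} R. Temam, \emph{Navier--Stokes Equations: Theory and
Numerical Analysis}, AMS Chelsea, 2001.
\bibitem[Zel07]{Zel07} S. Zelik, Spatially nondecaying solutions of the 2D
Navier--Stokes equation in a strip, \emph{Glasg. Math. J.} 49 (2007),
525--588.
\bibitem[Zha26]{Zha26} M. Zhao, Polynomial mixing for infinite-energy
solutions of the white-forced Navier--Stokes equation in an infinite pipe,
arXiv:2610.15216, 2026.
\end{thebibliography}
\end{document}
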